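# GENERAL RELATIVITY AS A BOUNDARY CONDITION OF BF THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Boundary conditions for five dimensional BF theory are presented whose classical dynamics on the boundary brane is exactly that of four dimensional general relativity. No background metric, additional boundary field or brane thickness is used. The first condition contains no derivatives. For a semisimple gauge group it can be chosen to impose all ten Einstein equations pointwise if and only if the group has dimension at least 14. Among such conditions, gauge symmetry singles out the Einstein equations. For SO(4,1), which lies below this bound, a second order boundary condition is constructed that also reproduces general relativity, including every oriented globally hyperbolic solution.

## 1 Introduction

Brane world models usually confine gravity by means of a warped bulk metric [1]. Henty [2] asked whether that metric could be discarded, the brane being instead the boundary of a topological field theory. Two things are then required. The brane must leave the bulk theory consistent, and general relativity should emerge on it for some natural reason. The model of [2] was five dimensional SO(4,1) BF theory with the normal boundary condition of [3]. The Palatini action was reached by substituting $B=*(e\wedge e)$ in a layer of finite thickness and assuming the fields to be constant across it. This step changes the theory inside the layer. As will be seen in Section 2, the boundary condition alone leaves no local degrees of freedom.

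Several other routes from a topological bulk to gravity have been studied. The Einstein equations were obtained by surgery in a five dimensional topological theory in [4]. Non-topological boundary conditions were given a general framework in [5]. This was applied to MacDowell–Mansouri gravity in [6], with a bulk that is trivial apart from discrete data. Boundary conditions of non-Abelian BF theory were used in [7] to derive Goldstone and dilaton actions. Linearized gravity was realized as an edge mode of a two form theory on a fixed AdS$_5$ background in [8]. In [9] Euclidean gravity was obtained from a theory of BF type by fibre integration. None of these works obtains nonlinear gravity from a boundary condition on ordinary BF theory.

A flat connection is locally a map into the gauge group, so the problem is also related to descriptions of gravity by scalar fields. The embedding theory of Regge and Teitelboim [10], written with Maurer–Cartan forms in [11], has solutions that are not Einstein. These are absent for free embeddings, which need fourteen dimensions [12]. The nonlinear realization of the affine group [13] and symmetric teleparallel gravity [14] are equivalent to general relativity, and will reappear below as a special case.

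In the present paper the question of [2] is answered at the classical level. Section 3 gives a boundary condition which expresses $B$ algebraically in terms of $A$, so that every derivative in the Einstein equations comes from the bulk action. Section 4 shows that gauge symmetry allows no other dynamics for such a condition. Section 5 shows that the construction works for every real semisimple group of dimension at least 14, including $G_2$, SU(4) and SO(4,2), and for no smaller group. Section 6 returns to SO(4,1) and obtains general relativity by allowing derivatives in the boundary condition.

## 2 BF Theory With A Boundary Action

Let $\Sigma$ be an oriented four manifold and let $M=\Sigma\times[0,\infty)$, oriented so that $\partial M=\Sigma$. Let $A$ be a connection on the trivial bundle with Lie algebra $\mathfrak g$, and let $B$ be a $\mathfrak g^*$ valued three form. The action is

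$$S=\int_M\langle B\wedge F\rangle+S_\Sigma,\qquad F=dA+\tfrac12[A,A],\tag{1}$$

where $S_\Sigma$ is a local functional of the pullbacks of $A$ and $B$, containing no other field and no background structure. For variations of compact support,

$$\delta S=\int_M\big(\langle\delta B\wedge F\rangle+\langle DB\wedge\delta A\rangle\big)-\int_\Sigma\langle B\wedge\delta A\rangle+\delta S_\Sigma .\tag{2}$$

The bulk equations are

$$F=0,\qquad DB=0.\tag{3}$$

The boundary condition is the requirement that the last two terms of (2) cancel. The variational principle is thus consistent by construction.

The problem can be reduced to $\Sigma$. Let $s$ be the normal coordinate. A gauge transformation equal to the identity on $\Sigma$ sets $A_s=0$. A shift $B\to B+D\lambda$, with $\lambda=0$ on $\Sigma$, then removes the $ds$ part of $B$, and (3) makes both fields independent of $s$. Conversely, any solution of (3) on $\Sigma$ pulls back to $M$. Solutions modulo gauge transformations trivial on $\Sigma$ are therefore the same as pairs $(A,B)$ on $\Sigma$ obeying (3) and the boundary condition. From now on all fields live on $\Sigma$.

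A linearized solution will be called *pure gauge* if, near every point, it agrees with linearized solutions supported in arbitrarily small neighbourhoods of that point. Such a perturbation can be switched on and off at will and carries no local degree of freedom.

Suppose that a Lorentzian metric $g$ is built from $A$ and $B$, and put $\mathcal E^{\mu\nu}=G^{\mu\nu}+\Lambda g^{\mu\nu}$. The boundary condition will be said to *reproduce general relativity* if the following hold.

- **(a)** The metric of every solution obeys $\mathcal E=0$.
- **(b)** Every smooth metric obeying $\mathcal E=0$ is locally the metric of a solution.
- **(c)** About any solution, every solution of the linearized Einstein equations is the $\delta g$ of a linearized solution, and every linearized solution with $\delta g=0$ is pure gauge.

Condition (c) says that the local modes are the two graviton polarizations and nothing else.

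The normal condition of [2] is the case $S_\Sigma=0$, in which the pullback of $B$ vanishes. The only remaining equation is $F=0$. Its linearized solutions are locally $\delta A=D\chi$, and $\chi$ may be multiplied by any cutoff function. Hence they are all pure gauge, and a nonzero $S_\Sigma$ is needed.

## 3 A Boundary Condition Without Derivatives

Take $S_\Sigma=\int_\Sigma W$, where the four form $W$ is a smooth covariant function of the value of $A$ alone. Writing $\delta W=W_I\wedge\delta A^I$, the boundary condition is the algebraic relation

$$B_I=W_I(A).\tag{4}$$

The equations on the brane are then $F=0$ and $DW=0$, where $DW$ is the covariant derivative of the $\mathfrak g^*$ valued form $W_I$.

To define a metric, fix a linear surjection $\pi:\mathfrak g\to\mathbb R^4$. Its kernel $\mathfrak k$ need not be a subalgebra. Put

$$e=\pi A,\qquad g=\eta_{ab}\,e^ae^b,\tag{5}$$

and assume that $e$ is a positively oriented coframe. Let $\omega^{ab}=-\omega^{ba}$ be the unique solution of

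$$\omega^a{}_b\wedge e^b=\tfrac12\pi^a[A,A].\tag{6}$$

Thus $\omega$ is a rational function of $A$ and contains no derivatives. With $\epsilon_{0123}=1$ and a coupling $\kappa$, we choose

$$W=-\frac1{4\kappa}\,\epsilon_{abcd}\,e^a\wedge e^b\wedge\Big(\omega^c{}_f\wedge\omega^{fd}+\frac\Lambda6\,e^c\wedge e^d\Big).\tag{7}$$

This has the shape of Møller's tetrad Lagrangian [15], with the derivatives of the tetrad replaced by commutators.

If $F=0$, equation (6) reads $de^a+\omega^a{}_b\wedge e^b=0$, so $\omega$ is the Levi-Civita connection. In that case

$$d(\epsilon_{abcd}e^ae^b\omega^{cd})=\epsilon_{abcd}e^ae^b(d\omega^{cd}+2\omega^c{}_f\omega^{fd}).$$

Using $\epsilon_{abcd}e^ae^bR^{cd}=2R\,\mathrm{vol}$, we find

$$W+\frac1{4\kappa}\,d(\epsilon_{abcd}e^ae^b\omega^{cd})=\frac1{2\kappa}(R-2\Lambda)\,\mathrm{vol}.\tag{8}$$

Equation (8) is not yet enough, because only variations $\delta_\chi A=D\chi$ preserve flatness. Any $\chi$ decomposes uniquely as $\chi=\iota_XA+\chi'$, with $X$ a vector field and $\chi'$ valued in $\mathfrak k$. On a flat connection the first part generates a diffeomorphism. Since $\pi\,d\chi'=0$, the second part acts on the metric without derivatives:

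$$\delta_\chi g=L_Xg+\rho_A(\chi'),\qquad \rho_A(\chi')_{\mu\nu}=\eta(\pi[A_\mu,\chi'],e_\nu)+(\mu\leftrightarrow\nu).\tag{9}$$

Now vary the integral of (8) with a compactly supported $\chi$. The left side gives $\int\langle DW,\chi\rangle$. On the right side the term $L_Xg$ drops out by the Bianchi identity. Hence

$$\langle DW,\chi\rangle=-\frac1{2\kappa}\,\mathcal E^{\mu\nu}\rho_A(\chi')_{\mu\nu}\,\mathrm{vol}.\tag{10}$$

Call $A$ *regular* if, at every point, $e$ is an oriented coframe and $\rho_A$ maps $\mathfrak k$ onto the symmetric tensors. This is an open, covariant condition on the value of $A$. On regular connections $\rho_A$ has a smooth covariant right inverse

$$R_A=\rho_A^T(\rho_A\rho_A^T)^{-1},$$

where the transpose refers to a Euclidean product on $\mathfrak k$ and to components in the frame $e$. We restrict the theory to regular connections and assume that a regular value $A_0$ exists.

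By (10), $DW=0$ is equivalent to $\mathcal E=0$. This proves (a).

Likewise, about a solution the linearized equations reduce to $\delta F=0$ and $\delta\mathcal E=0$, with $\delta B$ fixed by (4). Any $\delta g=h$ is produced by $\chi=R_Ah$. If instead $\delta g=0$, write locally $\delta A=D\chi$ and let $\zeta$ be a cutoff function equal to one near a given point. The parameter

$$\tilde\chi=\zeta\chi-R_A(\delta_{\zeta\chi}g)\tag{11}$$

leaves $g$ fixed, is supported in the support of $\zeta$, and equals $\chi$ near the point. This proves (c).

For (b) we show that every Lorentzian metric $g$ is locally the metric $g[\phi]$ of a regular connection $A=\phi^{-1}d\phi$, where $\phi$ is a map into the gauge group. The method is that of Nash and Gromov [16].

First a formal solution is built. Use normal coordinates for $g$ at the origin. After an oriented linear change of the argument of $A_0$, its metric equals $g(0)$. Compose the map $\exp(A_{0\mu}x^\mu)$ with normal coordinates for its own metric. This gives $\phi_2$ with $g-g[\phi_2]=O(|x|^2)$.

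Suppose that $g-g[\phi_k]=h_k+O(|x|^{k+1})$, with $h_k$ homogeneous of degree $k\ge2$. Put $\chi=R_{A_0}h_k$ and $\phi_{k+1}=\phi_k\exp\chi$. The connection changes by

$$d\chi+[A,\chi]+O(|x|^{2k-1}).$$

Since $\pi\,d\chi=0$ and $2k-1\ge k+1$, it follows that $g-g[\phi_{k+1}]=O(|x|^{k+1})$. By Borel's lemma there is a smooth $\phi_\infty$ for which $g-g[\phi_\infty]$ vanishes to infinite order at the origin.

We now use the Nash–Moser theorem in the following form [17, Part III, Theorem 1.1.3]: a smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Smooth functions on a closed ball form a tame space, and nonlinear differential operators are smooth tame maps [17, Part II].

Apply this to $\psi\mapsto g[\phi_\infty\exp\psi]$ on a small closed ball. The right inverse is $h\mapsto\phi^{-1}\delta\phi=R_Ah$, which is a differential operator in $(\psi,h)$. Thus every metric sufficiently $C^\infty$ close to $g[\phi_\infty]$ comes from a regular flat connection. The metrics

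$$g[\phi_\infty]+\zeta(x/r)\,\big(g-g[\phi_\infty]\big)$$

equal $g$ near the origin and tend to $g[\phi_\infty]$ in $C^\infty$ as $r\to0$. This proves (b), and we have obtained:

**Result 1.** *If $(\mathfrak g,\pi)$ admits a regular value of $A$, then on regular connections the derivative free boundary condition (4), (7) reproduces general relativity.*

For $\mathfrak g=\mathfrak{sl}(5,\mathbb R)$, which contains $\mathfrak{so}(4,1)$, the construction is explicit and global. Let $\pi$ extract the first four entries of the last column. For $\chi=\mathrm{diag}(m,-\mathrm{tr}\,m)$, with $m$ a $4\times4$ matrix, one has $\pi[A,\chi]=-(m+\mathrm{tr}\,m)e$. Hence $A$ is regular whenever $e$ is an oriented coframe.

Given an oriented orthonormal coframe $e$ and an oriented immersion $X:\Sigma\to\mathbb R^4$, write $e=U\,dX$. The traceless part of

$$\begin{pmatrix}U\,dU^{-1}&e\\0&0\end{pmatrix}\tag{12}$$

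is flat and has coframe $e$. On these connections one recovers the affine formulations [13, 14]. An oriented globally hyperbolic spacetime has a global orthonormal frame [18], and a connected noncompact parallelizable four manifold immerses in $\mathbb R^4$ [19]. Therefore every oriented globally hyperbolic solution of the Einstein equations occurs globally.

## 4 Uniqueness Of The Brane Dynamics

The choice (7) may still appear ad hoc. However, no gauge transformation that changes the brane metric can be a redundancy unless it is a diffeomorphism, and it is natural to ask that the boundary preserve all those which do not change it.

Accordingly, let $W'$ be any derivative free boundary term, defined on a connected component of the regular values. Assume that, on flat connections, $I=\int W'$ is invariant under every compactly supported $\chi$ with $\delta_\chi g=0$. The term (7) has this property by (8). We show that it fixes the equations of motion. The argument extends the classical one of Vermeil, Weyl and Cartan [20] to a Lagrangian which is not given as a function of the metric.

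Define a symmetric tensor $E$ by $\langle DW',R_Ah\rangle=E^{\mu\nu}h_{\mu\nu}\,\mathrm{vol}$. It is a covariant function of $A$ and $\partial A$, affine in $\partial A$. Since $\chi-R_A(\delta_\chi g)$ leaves $g$ fixed,

$$\delta_\chi I=\int E^{\mu\nu}\,\delta_\chi g_{\mu\nu}\,\mathrm{vol}.\tag{13}$$

First we show that the variation of $E$ depends only on that of $g$. Fix $\chi$ and $h$ of compact support. Let $\delta_1$ and $\delta_2$ be the variations of $\phi$ with the field dependent parameters $\chi-R_A(\delta_\chi g)$ and $R_Ah$. Then $\delta_1g=0$ and $\delta_2g=h$ identically, so $[\delta_1,\delta_2]g=0$. By assumption $\delta_1I=0$ and $[\delta_1,\delta_2]I=0$. Hence

$$0=\delta_1\delta_2I=\int(\delta_1E^{\mu\nu})\,h_{\mu\nu}\,\mathrm{vol}$$

for all $h$, and $\delta_1E=0$. By locality it follows for every $\chi$ that

$$\delta_\chi E=\mathcal L(\delta_\chi g),\qquad \mathcal Lh:=\delta_{R_Ah}E,\tag{14}$$

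where $\mathcal L$ is a differential operator of order at most two.

Next suppose that $h=\delta_\chi g$ and the variation of the Riemann tensor both vanish at the origin. Then $h=L_Xg+O(|x|^3)$ for some $X=O(|x|^2)$. Indeed, the quadratic terms of $X$ remove $\partial h(0)$. The cubic terms remove the remaining quadratic part of $h$, because its linearized curvature is zero. By (14) and covariance, $\delta_\chi E(0)=L_XE(0)=0$.

Now let $J$ be the space of one jets of flat connections at the origin. It is an affine bundle over the values $A(0)$, the fibre being the symmetric part of $\partial A(0)$. The previous paragraph shows that $E(0)$ is constant along every curve in $J$ on which $g(0)$ and the Riemann tensor $\mathcal R$ at the origin are constant.

By (6), $\mathcal R$ is affine on each fibre. It takes all values with the algebraic symmetries of a curvature tensor, as is seen by varying with $R_Ah$ for $h=O(|x|^2)$. Therefore

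$$E=\alpha(A)\,\mathcal R+\beta(A),$$

with $\alpha(A)$ a linear map.

Any curve $A(t)$ with fixed $g(0)$ lifts to $J$ with any prescribed constant $\mathcal R$. So $\alpha$ and $\beta$ are constant along such curves. Taking $A(t)$ to be generated by Lorentz transformations of the coordinates shows that $\alpha$ and $\beta$ are Lorentz invariant. The decomposition of $\mathcal R$ into its Weyl, traceless Ricci and scalar parts then gives

$$E^{\mu\nu}=aR^{\mu\nu}+bRg^{\mu\nu}+cg^{\mu\nu}.$$

The coefficients are unchanged by oriented linear coordinate transformations, and such transformations turn any curve of regular values into one with fixed $g(0)$. Hence $a,b,c$ are constants.

Finally, diffeomorphism invariance of $I$ gives $\nabla_\mu E^{\mu\nu}=0$. Since all metrics occur locally, $b=-a/2$. Therefore:

**Result 2.** *On each component of the regular connections, a derivative free boundary term that preserves the gauge transformations fixing $g$ has the field equations $aG^{\mu\nu}+cg^{\mu\nu}=0$, with $a$ and $c$ constant.*

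## 5 Gauge Groups Admitting A World Brane

Regularity requires $\dim\mathfrak k\ge10$, that is, $\dim\mathfrak g\ge14$. This count does not depend on the choices (5) and (7). For any derivative free $W$, diffeomorphism invariance gives $\langle DW,\iota_XA\rangle=0$ on flat connections. If $A$ has rank four, at most $\dim\mathfrak g-4$ independent equations remain at each point. For SO(4,1) there are at most six.

We now show that for semisimple algebras there is no other obstruction. Consider linear maps $A:\mathbb R^4\to\mathfrak g$ and $p:\mathbb R^4\to\mathfrak g^*$ with

$$\langle p(u),A(v)\rangle=\eta(u,v).\tag{15}$$

Define $\pi$ by $\eta(\pi\chi,u)=\langle p(u),\chi\rangle$. Then $e$ is the identity, and $\rho_A(\chi)(u,u)=2\langle p(u),[A(u),\chi]\rangle$ for $\chi\in\mathfrak k$. Thus $A$ is regular exactly when

$$\Phi(\chi)=\Big(\langle p(u),\chi\rangle,\ \langle p(u),[A(u),\chi]\rangle\Big)\tag{16}$$

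maps $\mathfrak g$ onto the 14 dimensional space of pairs of a linear and a quadratic form in $u$.

It suffices to find a complex example. Indeed, where a given $4\times4$ minor of $A$ is nonzero, (15) can be solved for sixteen entries of $p$, rationally and with real coefficients. A $14\times14$ minor of $\Phi$ is then a real rational function of the other entries. If it is nonzero at one complex point, it is nonzero at generic real points.

Over $\mathbb C$, the form $\eta$ in (15) may be replaced by any nondegenerate symmetric form. Also, an example for a subalgebra gives one for $\mathfrak g$, on extending $p$ arbitrarily.

A complex semisimple algebra of dimension at least 14 is of one of three kinds:

- it has rank at least four;
- it is $A_3$, $B_3$ or $C_3$;
- it is $G_2$ or $G_2\oplus A_1$, and the latter reduces to $G_2$.

Put $r=4,3,2$ in these three cases, and write $u=(x,z)$ with $x\in\mathbb C^r$ and $z\in\mathbb C^{4-r}$. Let $\mathfrak t$ be a Cartan subalgebra, $E_\alpha$ the root vectors, and $E^\alpha$ the dual covectors. Choose a generic injection $H:\mathbb C^r\to\mathfrak t$, and choose $p_0(x)\in\mathfrak t^*$ with $\langle p_0(x),H(x')\rangle=x\cdot x'$. A root $\alpha$ is regarded as the linear form $\alpha(H(x))$. We take

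$$A(u)=H(x)+t\sum_jz_jE_{\gamma_j},\qquad p(u)=p_0(x)+\sum_\alpha y_\alpha(u)E^\alpha .\tag{17}$$

Here $t$ is a small parameter. The linear forms $y_\alpha$ are specified by disjoint sets of roots $Q$, $Z_j$ and $N$, as follows.

1. $Q$ has $r(r+1)/2$ roots. Their $y_\alpha$ depend only on $x$, and the products $\alpha y_\alpha$ are a basis of the quadratic forms in $x$.
2. Each $Z_j$ consists of $r+1$ affinely independent roots, one of which is $\gamma_j$. For these $y_\alpha=z_j$.
3. All other $y_\alpha$ vanish. The set $N$ is such that the forms
$$q_\nu=\sum_jz_j\langle p(u),[E_{\gamma_j},E_\nu]\rangle,\qquad\nu\in N,$$
are a basis of the quadratic forms in $z$, modulo terms containing $x$.

Given these sets, the pairing (15) is $x\cdot x'+t\,z\cdot z'$, which is symmetric and nondegenerate for $t\ne0$.

At $t=0$, $\Phi$ maps $H(\mathbb C^r)$ onto the linear forms in $x$, and $\Phi(E_\alpha)=(y_\alpha,\alpha y_\alpha)$. The roots in $Q$ then supply the quadratic forms in $x$. Those in $Z_j$ supply $z_j$ and all the $z_jx_i$, by affine independence. For $\nu\in N$ one has exactly $\Phi(E_\nu)=(0,tq_\nu)$.

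After dividing these last vectors by $t$, we have 14 vectors which depend polynomially on $t$ and form a basis at $t=0$. Hence $\Phi$ is onto for small $t\ne0$. It remains to exhibit the sets.

For $r=4$ only $Q$ is needed. There are at least five positive roots. Choose four simple roots and one further positive root, giving forms $\ell_1,\dots,\ell_5$. The first four are a basis, and they can be numbered so that $\ell_5$ has a nonzero coefficient of $\ell_2$. Each pair of opposite roots supplies two products, which we take to be

$$\ell_1^2,\ \ell_1\ell_3;\qquad \ell_2^2,\ \ell_2\ell_3;\qquad \ell_3^2,\ \ell_3\ell_4;\qquad \ell_4^2,\ \ell_4\ell_1;\qquad \ell_5\ell_1,\ \ell_5\ell_4 .$$

Modulo the first eight, the last two are nonzero multiples of the missing monomials $\ell_1\ell_2$ and $\ell_2\ell_4$.

For $r=3$, the roots of $A_3$, the long roots of $B_3$ and the short roots of $C_3$ all form the configuration $(ij)=\varepsilon_i-\varepsilon_j$, with $1\le i\ne j\le4$. Take $\gamma_1=(12)$ and

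$$Z_1=\{(12),(13),(14),(21)\},\qquad N=\{(23)\},$$

$$Q=\{(24),(42),(34),(43),(41),(31)\}.$$

Since $(12)+(23)=(13)\in Z_1$, the form $q_{(23)}$ is a nonzero multiple of $z_1^2$. Put $\ell_1=(24)$, $\ell_2=(34)$ and $\ell_3=(41)$, so that $(31)=\ell_2+\ell_3$. Then $Q$ supplies the basis

$$\ell_1^2,\ \ell_1\ell_3;\qquad\ell_2^2,\ \ell_2\ell_1;\qquad\ell_3^2;\qquad(\ell_2+\ell_3)\ell_3 .$$

For $r=2$, the roots of $G_2$ are $\pm a,\pm b,\pm c$, where $a+b+c=0$, together with the six differences of $a,b,c$. Take $\gamma_1=a$, $\gamma_2=b$ and

$$Z_1=\{a,-a,c\},\qquad Z_2=\{b,-b,b-c\},$$

$$Q=\{a-b,\ a-c,\ c-b\},\qquad N=\{b-a,\ c-a,\ -c\}.$$

The roots in $Q$ are pairwise independent, so $y_\alpha=\alpha$ gives a basis of the quadratic forms in $x$. The bracket of two root vectors is nonzero whenever the sum of the roots is a root. This gives:

| $\nu$ | $a+\nu$ | $b+\nu$ | $q_\nu$ modulo $x$, up to a nonzero factor |
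|---|---|---|---|
| $b-a$ | $b\in Z_2$ | not a root | $z_1z_2$ |
| $c-a$ | $c\in Z_1$ | not a root | $z_1^2$ |
| $-c$ | $a-c\in Q$ | $b-c\in Z_2$ | $z_2^2$ |

This completes the three cases. For the resulting $\pi$, surjectivity of $\rho_A$ is the nonvanishing of one of finitely many polynomials in $A$, so it holds for generic $A$. Therefore:

**Result 3.** *A real semisimple Lie algebra admits a projection $\pi$ with regular connections if and only if its dimension is at least 14. For every such algebra, (4) and (7) reproduce general relativity.*

## 6 SO(4,1) BF Theory On A World Brane

The gauge group of [2] can be retained if derivatives are allowed in the boundary condition. As in [2], the metric will be carried by $B$. Write the connection, with $i,j=1,2,3$ and $\mu^{ij}=-\mu^{ji}$, as

$$A=\begin{pmatrix}\theta^0&f^T&0\\ \theta&\mu&-f\\0&-\theta^T&-\theta^0\end{pmatrix}.\tag{18}$$

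The components of its curvature are

$$\begin{aligned}
F^0&=d\theta^0+f^i\wedge\theta^i, & F^{ij}&=d\mu^{ij}+\mu^{ik}\wedge\mu^{kj}+\theta^i\wedge f^j-\theta^j\wedge f^i,\\
F^i&=d\theta^i+\theta^i\wedge\theta^0+\mu^{ij}\wedge\theta^j, & \tilde F^j&=df^j+\theta^0\wedge f^j+f^i\wedge\mu^{ij}.
\end{aligned}\tag{19}$$

The components of $B$ are defined, with $a=0,\dots,3$, by

$$\langle B\wedge F\rangle=b_a\wedge F^a+\tfrac12C_{ij}\wedge F^{ij}+\beta_j\wedge\tilde F^j .$$

Assume that $\theta^a$ is an oriented coframe on $\Sigma$. Define twelve functions by $\beta_i\wedge\theta^a=\beta_i{}^a\,\theta^0\theta^1\theta^2\theta^3$, and set

$$g=g_{ab}\theta^a\theta^b,\qquad g_{ij}=\tfrac12(\beta_i{}^j+\beta_j{}^i),\quad g_{0i}=\beta_i{}^0,\quad g_{00}=\beta_1{}^2-\beta_2{}^1 .\tag{20}$$

We restrict to fields for which $g$ is Lorentzian. The only property of (20) that will be used is that $\beta\mapsto g$ is a linear surjection. The boundary action is

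$$S_\Sigma=\int_\Sigma\Big(\tfrac12C_{ij}\wedge\mu^{ij}+\beta_i\wedge f^i\Big)+\frac1{2\kappa}\int_\Sigma(R-2\Lambda)\,\mathrm{vol}_g .\tag{21}$$

Write the variation of the last integral as $\int(\delta\beta_i\wedge\mathsf E^i+\mathsf T_a\wedge\delta\theta^a)$. Both $\mathsf E^i$ and $\mathsf T_a$ are linear in $\mathcal E$. By surjectivity, $\mathsf E^i=0$ if and only if $\mathcal E=0$. Equation (2) gives the boundary condition

$$\mu^{ij}=0,\qquad f^i=-\mathsf E^i,\qquad b_a=\mathsf T_a .\tag{22}$$

These relations do not by themselves restrict the metric. The restriction comes from the bulk equation $F^{ij}=0$, which now reads

$$\theta^i\wedge f^j-\theta^j\wedge f^i=0 .\tag{23}$$

Wedging with $\theta^i$ (no sum) shows that $f^i$ lies in the span of $\theta^i$ and $\theta^j$ for both values $j\ne i$. Hence $f^i=c_i\theta^i$. Equation (23) then gives $c_i+c_j=0$ for all $i\neq j$, so $f=0$. Therefore $\mathcal E=0$, which proves (a), and also $b_a=0$.

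The full system is thus equivalent to $\mathcal E=0$ and $\mu=f=b=0$, together with

$$d\theta^0=0,\quad d\theta^i=\theta^0\wedge\theta^i,\qquad dC_{ij}=0,\quad d\beta_j-\theta^0\wedge\beta_j-\theta^i\wedge C_{ij}=0 .\tag{24}$$

Equations (24) say that $A$ is a flat connection in the subalgebra $\mathfrak h$ defined by $\mu=f=0$, and that $B$ is covariantly closed with values in the annihilator of $\mathfrak h$. For any two forms $\lambda_{ij}=-\lambda_{ji}$, they are preserved by the shift

$$C_{ij}\to C_{ij}+d\lambda_{ij},\qquad\beta_j\to\beta_j-\theta^i\wedge\lambda_{ij}.\tag{25}$$

The pointwise map $\lambda_{ij}\mapsto\theta^i\wedge\lambda_{ij}$ is the transpose of the map in (23), which was just shown to be injective. It is therefore onto. Hence (25) changes $\beta$, and so $g$, by any desired amount.

Given an oriented immersion $X:\Sigma\to\mathbb R^4$, put $\theta^0=dX^0$ and $\theta^i=\exp(X^0)\,dX^i$. Applying (25) to $B=0$ produces any prescribed Einstein metric on $\Sigma$. This proves (b). By [18, 19] it does so globally on every oriented globally hyperbolic spacetime.

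For (c), the linearization of (22) and (23) gives $\delta\mu=\delta f=0$, then $\delta\mathcal E=0$, and then $\delta b=0$. What remains is the linearization of (24). Any $\delta g$ is produced by (25).

Suppose instead that $\delta g=0$. By the Poincaré lemma for the flat connection, the perturbation is locally a gauge transformation with parameter in $\mathfrak h$, plus a shift $D\lambda$ with $\lambda$ in the annihilator of $\mathfrak h$. Multiply both parameters by a cutoff function, and cancel the resulting $\delta g$ pointwise by (25), as in (11). This gives a linearized solution of arbitrarily small support that agrees with the original near the chosen point. Therefore:

**Result 4.** *SO(4,1) BF theory with the boundary condition (22) reproduces general relativity for any $\Lambda$. Every oriented globally hyperbolic solution occurs globally.*

## 7 Discussion

Nonlinear general relativity has been obtained as a boundary condition of unmodified five dimensional BF theory, with the metric built from the bulk fields and with no additional local modes. For semisimple groups of dimension at least 14 both requirements of [2] are met. The boundary condition is consistent and algebraic, and gauge symmetry fixes its dynamics up to Newton's constant and the cosmological constant. For SO(4,1) the equivalence is also exact, but there the Einstein–Hilbert term in (21) is chosen rather than derived.

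The results are classical. They hold on the open sets of nondegenerate fields specified above, which play the role of invertible tetrads. For a general group the existence of solutions with a given metric has been proved only locally, and global questions such as holonomy have not been addressed. The bound of Section 5 concerns conditions of the form (4) that impose ten independent equations at each point. It does not exclude a smaller group for which the Einstein equations follow from such a condition only after differentiation.
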